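\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Proofhint}{\noindent{\sc Proof hint}. }
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\rl}[3]{(#1)\ \dfrac{#2}{#3}}
\newcommand{\ty}[1]{\mathrel{:^{#1}}}
\newcommand{\pit}[3]{\Pi #1{:^{#2}}#3.\,}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\red}{\rhd}
\newcommand{\hd}{\leadsto}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\CT}{\mathit{CT}}
\newcommand{\It}{\mathit{It}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\idx}{\mathit{idx}}
\newcommand{\absurd}{\mathsf{absurd}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\step}{\mathsf{step}}
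\newcommand{\nxt}{\mathsf{next}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\vc}[1]{\mathbf{#1}}

\begin{document}

\title{On the consistency of stratified type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stratified type theory of Chan and Weirich keeps the axiom $\star:\star$
and attaches a level to each typing judgement. A dependent function takes its
argument from a strictly lower level, while a non-dependent, \emph{floating}
function accepts arguments of any level. The consistency of this theory was
left open. We prove that it is strongly normalising and consistent, and that it
remains so when extended with strictly positive inductive families and large
elimination. The proof adapts the saturated stores that Amadio introduced for
stratified regions. We also show that, without inductive types, level $1$
already represents Ackermann's function.\\
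\noindent{\bf Keywords} Dependent types. Stratification. Consistency.
Reducibility candidates.
\end{abstract}

\section{Introduction}
An unrestricted dependent type theory in which the type $\star$ of all types has
type $\star$ is inconsistent \cite{Girard72,Hurkens95}. The usual remedy is a
hierarchy of universes. Chan and Weirich \cite{CW25}, building on Leivant's
stratified polymorphism \cite{Leivant89}, have proposed another one. Their
\emph{stratified type theory} (StraTT) has a single universe with $\star:\star$,
and indexes the typing judgement by a \emph{level}. A dependent function type
$\pit{x}{j}{A}B$ fixes the level $j$ of its argument and exists only at levels
above $j$. As this is too rigid for programming, the theory also has a
non-dependent function type $A\to B$ which is subject to no such restriction.
Its domain \emph{floats}: a function of type $\star\to\star$ defined at level
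$0$ may be applied to a type of any level, including one that quantifies over
that very function.

Chan and Weirich prove that StraTT is type safe and that its fragment
\emph{without} floating functions is consistent. They state the consistency of
the full theory as an open problem, and to our knowledge it has remained open.
The obstacle appears as soon as one interprets types level by level. Because
domains float, the meaning of $\star\to\star$ at level $0$ must refer to the
types of level $1$. Among these is $\pit{F}{0}{\star\to\star}F\bot$, whose
meaning refers to that of $\star\to\star$ at level $0$.

A similar circle between types and stored functions arises in languages with
higher-order references. Boudol \cite{Boudol07} breaks it by ordering the
regions of the store. Amadio \cite{Amadio09} then proves termination by running
every program against a \emph{saturated} store, which holds from the start all
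the values that could ever be written. We carry this idea over to StraTT, with
levels in the role of regions. Passing an argument to a dependent function is a
write, and using a variable of lower level is a read. A dependent function is
tested only on the contents of the saturated store, and a floating function is
tested on all reducible arguments. The resulting interpretation does not depend
on the level of the judgement, so floating does not affect it. This settles the
problem: \emph{StraTT is strongly normalising and consistent}.

The closest result we know besides \cite{CW25} is due to Sokolov and Kuklev
\cite{SK26}, who give a strongly normalising pure type system with an axiom
$s:s$. In that system every function type, dependent or not, is ranked above its
domain, so the obstacle above does not arise. Our other tools are standard:
candidates in the style of Tait \cite{Tait75}, and an inductive definition of
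the computable types in the tradition of Martin-L\"of \cite{ML75}. Letting a
quantifier range over the syntactic objects of a lower system is also the idea
behind Buchholz's $\Omega$-rule \cite{Buchholz81}; see \cite{AC01} for a related
treatment of a fragment of system F.

Section \ref{calculus} defines the terms and their reduction. Section
\ref{typing} gives the typing rules and shows that level $1$ represents
Ackermann's function. In section \ref{normalisation} we define the
interpretation, prove it sound, and derive strong normalisation and consistency.
In section \ref{extensions} we add global definitions with displacement, which
completes the system of \cite{CW25}, and then inductive families. Complete
proofs are in appendix \ref{proofs}, and appendix \ref{summary} lists the
original rules of StraTT.

\section{A $\lambda$-calculus with levels}\label{calculus}

\subsection{Syntax}
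Terms and types belong to a single grammar.
\[
\begin{array}{ll}
x,y,\ldots &\mbox{(variables)}\\
i,j,k,\ldots\in\mathbb{N} &\mbox{(levels)}\\
M,N,A,B::= x\mid\star\mid\bot\mid\pit{x}{j}{A}B\mid A\to B\mid\lambda x.M\mid MN\mid\absurd(M)
&\mbox{(terms)}\\
\Gamma::= x_1\ty{k_1}A_1,\ldots,x_n\ty{k_n}A_n &\mbox{(contexts)}\\
E::=[~]\mid EN\mid\absurd(E) &\mbox{(evaluation contexts)}
\end{array}
\]
Here $\bot$ is the empty type and $\absurd$ is its eliminator. The arrow is a
primitive, and not an abbreviation for $\Pi$. The variables declared in a
context are distinct. Terms are taken up to renaming of bound variables, which
are always chosen fresh. We write $[N/x]M$ for substitution, $\sigma$ for a
finite simultaneous substitution, and $\sigma[N/x]$ for its extension to a fresh
variable $x$.

\subsection{Reduction}
We write $M\red M'$ if $M'$ results from $M$ by one step
$(\lambda x.N)N'\red[N'/x]N$, in any position. The generated equivalence is
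$\equiv$, and $\SN$ is the set of strongly normalising terms. A term is
\emph{neutral} if it belongs to $\SN$ and has the form $E[x]$. \emph{Head
reduction} is the following subrelation of $\red$:
\[
E[(\lambda x.M)N]\hd E[[N/x]M]\qquad\mbox{provided }N\in\SN .
\]
The five \emph{shapes} are $\star$, $\bot$, $E[x]$, $\pit{x}{j}{A}B$, and
$A\to B$.

\begin{proposition}[reduction]\label{red-prop}
Reduction is confluent and has the following properties.
\begin{description}
\item[shapes] Terms of different shapes are not convertible. Two convertible
arrows, or two convertible $\Pi$-types, have convertible components, and in the
second case the same level.
\item[components] If $M$ is a subterm of a term in $\SN$, or if
$\sigma M\in\SN$, then $M\in\SN$. A term of one of the five shapes is in $\SN$
if its components are (for $E[x]$, the terms occurring in $E$).
\item[expansion] If $M\hd M'$ and $M'\in\SN$ then $M\in\SN$.
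\end{description}
\end{proposition}

\section{Types and levels}\label{typing}
The judgement $\Gamma\vdash M\ty{k}A$ says that $M$ has type $A$ at level $k$.
The general rules are:
\begin{gather*}
\rl{\mathit{var}}{x\ty{j}A\in\Gamma\quad j\leq k}{\Gamma\vdash x\ty{k}A}\qquad
\rl{\star}{}{\Gamma\vdash\star\ty{k}\star}\qquad
\rl{\bot}{}{\Gamma\vdash\bot\ty{k}\star}\\[1ex]
\rl{\bot e}{\Gamma\vdash A\ty{k}\star\quad\Gamma\vdash M\ty{k}\bot}{\Gamma\vdash\absurd(M)\ty{k}A}\qquad
\rl{\mathit{conv}}{\Gamma\vdash M\ty{k}A\quad A\equiv B}{\Gamma\vdash M\ty{k}B}
\end{gather*}
The rules for dependent functions all require $j<k$:
\begin{gather*}
\rl{\Pi}{\Gamma\vdash A\ty{j}\star\quad\Gamma,x\ty{j}A\vdash B\ty{k}\star}{\Gamma\vdash\pit{x}{j}{A}B\ty{k}\star}\qquad
\rl{\Pi i}{\Gamma\vdash A\ty{j}\star\quad\Gamma,x\ty{j}A\vdash M\ty{k}B}{\Gamma\vdash\lambda x.M\ty{k}\pit{x}{j}{A}B}\\[1ex]
\rl{\Pi e}{\Gamma\vdash M\ty{k}\pit{x}{j}{A}B\quad\Gamma\vdash N\ty{j}A}{\Gamma\vdash MN\ty{k}[N/x]B}
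\end{gather*}
The rules for floating functions stay at one level:
\begin{gather*}
\rl{\to}{\Gamma\vdash A\ty{k}\star\quad\Gamma\vdash B\ty{k}\star}{\Gamma\vdash A\to B\ty{k}\star}\qquad
\rl{{\to}i}{\Gamma\vdash A\ty{k}\star\quad\Gamma,x\ty{k}A\vdash M\ty{k}B}{\Gamma\vdash\lambda x.M\ty{k}A\to B}\\[1ex]
\rl{{\to}e}{\Gamma\vdash M\ty{k}A\to B\quad\Gamma\vdash N\ty{k}A}{\Gamma\vdash MN\ty{k}B}
\end{gather*}
The bound variable $x$ occurs neither in $\Gamma$ nor in $A$, and in $({\to}i)$
it does not occur in $B$. A context is \emph{well formed} if for each of its
prefixes $\Gamma,x\ty{k}A$ we have $\Gamma\vdash A\ty{k}\star$.

\paragraph{Proviso}
The rules of \cite{CW25} have a few more premises: the axioms ask for a
well-formed context, and $({\to}i)$ and $(\mathit{conv})$ ask for
$\Gamma\vdash B\ty{k}\star$. Omitting them can only enlarge the set of typable
terms, so normalisation and consistency pass from the system above to the
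original one.

\subsection{Basic properties of typing}
The first property below combines the weakening, restriction, and cumulativity
lemmas of \cite{CW25}. In the second, nothing is required of the variables of
level above $k$.

\begin{proposition}[basic properties]\label{basic}
Typing has the following properties.
\begin{description}
\item[floating] Let $\Gamma\vdash M\ty{j}A$ and $j\leq k$. Suppose that
$\Gamma'$ contains every declaration of $\Gamma$ of level below $j$, and that
for every $x\ty{j}B\in\Gamma$ it contains $x\ty{i}B$ for some $i\leq k$. Then
$\Gamma'\vdash M\ty{k}A$. In particular, one may enlarge the context
(\emph{weakening}) and raise the level (\emph{cumulativity}).
\item[substitution] Let $\Gamma\vdash M\ty{k}A$. Suppose that
$\Gamma'\vdash\sigma x\ty{j}\sigma B$ for every $x\ty{j}B\in\Gamma$ with
$j\leq k$. Then $\Gamma'\vdash\sigma M\ty{k}\sigma A$.
\item[free variables] If $\Gamma\vdash M\ty{k}A$ then the free variables of $M$
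are declared in $\Gamma$.
\end{description}
\end{proposition}

\subsection{Iteration}
Floating comes close to impredicativity. Let $\It(A)=(A\to A)\to A\to A$, so
that the Church numeral $\num{n}=\lambda f.\lambda x.f^n x$ has type $\It(A)$
for every type $A$. Put $K=\It(\star)$ and
\begin{equation}\label{G-def}
G=\lambda F.\lambda A.\,\pit{n}{0}{K}\It(n\,F\,A).
\end{equation}
Then $\vdash G\ty{1}K$. A term $c\ty{0}K\to\star$ may be applied to $G$, and so
serves as a level $0$ code for the level $1$ type $c\,G$. By quantifying over
codes, a type of level $1$ can range over an infinite family of types of level
$1$. Let $a_0(m)=m+1$ and $a_{n+1}(m)=a_n^{m+1}(1)$ define Ackermann's function.

\begin{proposition}[Ackermann's function]\label{ack}
There are closed types $J,O$ of level $1$ and a term $\mathsf{ack}$ such that,
already with the original rules,
\[
\vdash\mathsf{ack}\ty{1}\It(J)\to\It(O)\to\It(\star)
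\qquad\mbox{and}\qquad
\mathsf{ack}\;\num{n}\;\num{m}\equiv\num{a_n(m)}\quad\mbox{for all }n,m .
\]
\end{proposition}

Hence no primitive recursive function of the size of a level $1$ term bounds the
size of its normal form. For comparison, Leivant's calculus represents the
super-elementary functions with finite levels, and the primitive recursive
functions with levels up to $\omega^\omega$ \cite{Leivant89}.

\section{Normalisation}\label{normalisation}

\subsection{Interpretation}\label{interpretation}
The interpretation is built in three steps: the store, the computable types, and
the terms that realise them. No step refers to a later one.

\begin{description}
\item[Store]
Fix a variable $z$. Let $\Omega$ be the context $z\ty{0}\bot$ and let
$\bullet=\absurd(z)$. The \emph{saturated store} at level $j$ and type $A$ is
\[
S_j(A)=\{N\in\SN\mid\Omega\vdash N\ty{j}A\}.
\]
By $(\mathit{conv})$, it depends on $A$ only up to $\equiv$. If
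$\Omega\vdash A\ty{j}\star$ then $\bullet\in S_j(A)$.

\item[Computable types]
The set $\CT$ is the least set which contains $A$ whenever one of the following
holds:
\[
\begin{array}{ll}
(1)& A\equiv\star,\mbox{ or }A\equiv\bot,\mbox{ or }A\equiv E[x];\\
(2)& A\equiv B\to C\mbox{ and }B,C\in\CT;\\
(3)& A\equiv\pit{x}{j}{B}C,\quad S_j(B)\neq\emptyset,\quad\mbox{and }[N/x]C\in\CT\mbox{ for all }N\in S_j(B).
\end{array}
\]
The store is already fixed, so this is a positive inductive definition. The
\emph{rank} of $A\in\CT$ is the ordinal stage at which it enters $\CT$.

\item[Terms]
For $A\in\CT$ we define a set $\sem{A}$ by recursion on the rank:
\[
\sem{A}=\left\{
\begin{array}{ll}
\CT\cap\SN &\mbox{if }A\equiv\star\\
\{M\mid M\hd^* N\mbox{ for some neutral }N\} &\mbox{if }A\equiv\bot\mbox{ or }A\equiv E[x]\\
\{M\mid MN\in\sem{C}\mbox{ for all }N\in\sem{B}\} &\mbox{if }A\equiv B\to C\\
\{M\mid MN\in\sem{[N/x]C}\mbox{ for all }N\in S_j(B)\} &\mbox{if }A\equiv\pit{x}{j}{B}C .
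\end{array}\right.
\]
We write $M\Vdash A$ if $A\in\CT$ and $M\in\sem{A}$.
\end{description}

It is convenient to treat the last two cases together. For a \emph{function
type} $A\in\CT$, put $\dom(A)=\sem{B}$ and $A\cdot N=C$ if $A\equiv B\to C$, and
put $\dom(A)=S_j(B)$ and $A\cdot N=[N/x]C$ if $A\equiv\pit{x}{j}{B}C$.

\begin{remark}
In \cite{Amadio09} the contents of a region are defined through the
interpretation of the lower regions, and the interpretation is then shown to
coincide with typability. Here typability is taken as the definition of the
store. This is what allows $\CT$ to be completed before any $\sem{A}$ is
defined, and hence allows $\sem{\star}$ to contain the types of all levels at
once. The extension and restriction property of \cite{Amadio09}, which moves a
term between strata, then has nothing left to say.
\end{remark}

\subsection{Basic properties of the interpretation}
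A \emph{candidate} is a subset of $\SN$ which contains the neutral terms, and
which contains $M$ whenever it contains some $M'$ with $M\hd M'$.

\begin{proposition}[properties of the interpretation]\label{int-prop}
Let $A\in\CT$.
\begin{description}
\item[Conversion] The set $\sem{A}$ is well defined. If $A\equiv A'$ then
$A'\in\CT$ and $\sem{A'}=\sem{A}$.
\item[Candidates] The set $\sem{A}$ is a candidate. If $A$ is a function type
then $\emptyset\neq\dom(A)\subseteq\SN$.
\item[Application] If $A$ is a function type, $M\Vdash A$, and $N\in\dom(A)$,
then $MN\Vdash A\cdot N$.
\item[Abstraction] If $A$ is a function type and $[N/x]M\Vdash A\cdot N$ for all
$N\in\dom(A)$, then $\lambda x.M\Vdash A$.
\end{description}
\end{proposition}
\Proofhint
Induction on the rank. The case of $\star$ uses only that $\CT$ is closed under
conversion and contains the neutral terms. \qed

\subsection{Soundness of the interpretation}
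In a judgement of level $k$, the variables of lower level are replaced by
\emph{typable} terms, and those of level $k$ by \emph{reducible} terms.

\begin{definition}[valid substitution]
A substitution $\sigma$ is \emph{$k$-valid} for $\Gamma$ if, for every
$x\ty{j}A\in\Gamma$,
\[
\Omega\vdash\sigma x\ty{j}\sigma A\quad\mbox{when }j<k,
\qquad\qquad
\sigma x\Vdash\sigma A\quad\mbox{when }j=k .
\]
We write $\Gamma\models M\ty{k}A$ if $\sigma M\Vdash\sigma A$ for every $\sigma$
that is $k$-valid for $\Gamma$.
\end{definition}

\begin{theorem}[soundness]\label{sound}
If $\Gamma\vdash M\ty{k}A$ then $\Gamma\models M\ty{k}A$.
\end{theorem}
\Proofhint
The main induction is on $k$ and the secondary one is on the derivation. Two
facts connect the store with the interpretation at a level $j<k$.
\begin{description}
\item[read] Every term in $S_j(A)$ realises $A$. This is the main induction
hypothesis. As $\sem{A}$ does not depend on a level, the term can be used at
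level $k$ as it stands.
\item[write] If $\Gamma\vdash N\ty{j}A$ and $\sigma$ is $k$-valid, then
$\sigma N$ is already in $S_j(\sigma A)$. Indeed $N$ cannot use the variables of
level $k$, and these are the only ones in use that $\sigma$ may replace by
untypable terms. \qed
\end{description}

\begin{corollary}[normalisation and consistency]\label{cor}
(1) If $\Gamma$ is well formed and $\Gamma\vdash M\ty{k}A$, then $M\in\SN$.

\noindent(2) There are no $M$ and $k$ such that $\vdash M\ty{k}\bot$.

\noindent(3) Conversion is decidable on the terms typable in well-formed
contexts.
\end{corollary}

\section{Extensions}\label{extensions}

\subsection{Definitions and displacement}\label{definitions}
The full system of \cite{CW25} has a \emph{signature} $\Delta$, which is a list
of definitions $c\ty{j}A:=M$. The signature is well formed if, for each
definition, $\vdash A\ty{j}\star$ and $\vdash M\ty{j}A$ hold under the preceding
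ones. A constant may be used with all its levels \emph{displaced} by $i$, and is
then written $c^i$. The term $M^{+i}$ is obtained by adding $i$ to every level
annotation and every displacement in $M$. There is one new reduction, which also
enters $\equiv$, and one new typing rule:
\[
(\delta)\ \ c^i\red M^{+i}
\qquad\qquad
\rl{\mathit{const}}{i+j\leq k}{\Gamma\vdash c^i\ty{k}A^{+i}}
\qquad\qquad\mbox{for }(c\ty{j}A:=M)\in\Delta .
\]

\begin{corollary}[full StraTT]\label{full}
Corollary \ref{cor} holds over every well-formed signature, for
$\beta\delta$-reduction. Thus StraTT is strongly normalising and consistent.
\end{corollary}
\Proofhint
Unfolding the constants preserves typing and $\beta$-steps, and
$\delta$-reduction alone terminates. \qed

\subsection{Inductive families}\label{families}
The examples in \cite{CW25} also use datatypes, whose constructors have fixed
and floating arguments. We give a stratified version of the usual scheme for
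strictly positive families \cite{Dybjer94,Paulin93}.

\paragraph{Syntax and reduction}
The symbol $\X$ stands for the family being defined. It is not a term. The
letters $A,I,P,T,U,W$ range over terms.
\[
\begin{array}{ll}
R::=\X(T)\mid\pit{y}{j}{A}R\mid A\to R &\mbox{(arities)}\\
C::=\X(T)\mid\pit{x}{j}{A}C\mid A\to C\mid R\Rightarrow C &\mbox{(constructor types)}\\
D::=\mu(C_1,\ldots,C_n) &\mbox{(descriptions)}\\
M::=\cdots\mid D(T)\mid\con_m\mid\rec(M;N_1,\ldots,N_n) &\mbox{(terms)}\\
E::=\cdots\mid\rec(E;\vc{N}) &\mbox{(evaluation contexts)}
\end{array}
\]
The arguments of $C$ introduced by $\Pi$, $\to$, and $\Rightarrow$ are called
\emph{fixed}, \emph{floating}, and \emph{recursive}. An arity is a constructor
type with no recursive argument. We write $C^D$ for the term obtained from $C$
by replacing $\X$ with $D$ and $\Rightarrow$ with $\to$. Parameters of a family
are just free variables of $D$.

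Each $\rec$ carries an annotation, which we leave implicit. It records, for each
constructor, the number of its arguments, which of them are recursive, and the
number of arguments of their arities. The new reduction is
\[
(\iota)\qquad\rec(\con_m\,\vc{U};\vc{N})\red N_m\,\vc{V}.
\]
Here $\vc{U}$ has one term for each argument of the $m$-th constructor, and
$\vc{V}$ is obtained from $\vc{U}$ by inserting, after each recursive argument
$U$ whose arity has $\ell$ arguments, the term
\[
U^*=\lambda y_1\ldots\lambda y_\ell.\,\rec(U\,y_1\cdots y_\ell;\vc{N}).
\]
Reduction also acts on the terms inside a description. Head reduction gains the
steps $E[\rec(\con_m\,\vc{U};\vc{N})]\hd E[N_m\vc{V}]$ with $\vc{N}$ in $\SN$.

\paragraph{Typing}
We write $\Gamma\vdash^k_I C$ for the following finite list of premises, where
$I$ is the type of indices:
\[
\begin{array}{lcl}
\Gamma\vdash^k_I\X(T) &\mbox{means}& \Gamma\vdash T\ty{k}I,\\
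\Gamma\vdash^k_I\pit{x}{j}{A}C &\mbox{means}& j<k,\quad\Gamma\vdash A\ty{j}\star,\quad\Gamma,x\ty{j}A\vdash^k_I C,\\
\Gamma\vdash^k_I A\to C &\mbox{means}& \Gamma\vdash A\ty{k}\star,\quad\Gamma\vdash^k_I C,\\
\Gamma\vdash^k_I R\Rightarrow C &\mbox{means}& \Gamma\vdash^k_I R,\quad\Gamma\vdash^k_I C .
\end{array}
\]
For $D=\mu(C_1,\ldots,C_n)$, the notation $\Gamma\vdash^k_I D$ means that
$\Gamma\vdash^k_I C_m$ for all $m$. Formation and introduction are:
\[
\rl{\mu}{\Gamma\vdash^k_I D\quad\Gamma\vdash T\ty{k}I}{\Gamma\vdash D(T)\ty{k}\star}\qquad\qquad
\rl{\mathit{con}}{\Gamma\vdash^k_I D}{\Gamma\vdash\con_m\ty{k}C_m^D}
\]
A term of level $i$ may be eliminated at any level $k\geq i$. If $i<k$ then the
motive $P$ depends on the index and on the term. If $i=k$ then it depends on the
index only. We cover both cases with the following abbreviations.
\[
\begin{array}{l|l|l}
 & i<k & i=k\\ \hline
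\forall x{:}A.\,B & \pit{x}{i}{A}B & A\to B\\
Q(T,U) & P\,T\,U & P\,T\\
\mathit{Mot} & \pit{y}{i}{I}\pit{w}{i}{D(y)}\star & I\to\star
\end{array}
\]
The types of the branches are given by:
\[
\begin{array}{lcl@{\qquad}lcl}
\X(T)\{U\}&=&Q(T,U) &
(\pit{x}{j}{A}C)\{U\}&=&\pit{x}{j}{A}C\{Ux\}\\
(A\to C)\{U\}&=&\forall x{:}A.\,C\{Ux\} &
(R\Rightarrow C)\{U\}&=&\forall x{:}R^D.\,(R\{x\}\to C\{Ux\}).
\end{array}
\]
When $i=k$, the type $C\{U\}$ does not depend on $U$, so the arrows are indeed
non-dependent. In the elimination rule, the annotation of $\rec$ is that of $D$:
\[
\rl{\mathit{rec}}{
\begin{array}{c}
i\leq k\qquad\Gamma\vdash^i_I D\qquad\Gamma\vdash T\ty{i}I\qquad\Gamma\vdash M\ty{i}D(T)\\
\Gamma\vdash P\ty{k}\mathit{Mot}\qquad\Gamma\vdash N_m\ty{k}C_m\{\con_m\}\quad(m=1,\ldots,n)
\end{array}}{\Gamma\vdash\rec(M;\vc{N})\ty{k}Q(T,M)}
\]
For instance, with $\star$ as a dummy index, the natural numbers are
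$\mu(\X(\star),\X(\star)\Rightarrow\X(\star))(\star)$. The identity type of $M$
and $N$ is $\mu(\X(M))(N)$. The type of trees that \cite{CW25} tests against the
Burali-Forti paradox is
$\mu(\pit{Y}{0}{\star}(Y\to\X(\star))\Rightarrow\X(\star))(\star)$. The motive
may be constantly $\star$, so large elimination is available at every level,
including $0$.

Let $\vc{U}$ have one term for each argument of $C$. Substituting the
corresponding terms of $\vc{U}$ for the variables of the fixed arguments turns
each argument of $C$ into a \emph{slot}, and turns the final index into a term
$\idx(C,\vc{U})$. Relative to $\Gamma$ and $D$, we say that $\vc{U}$ is
\emph{typed along $C$ at level $i$} if each of its terms $U$ satisfies
$\Gamma\vdash U\ty{j}A$ in a fixed slot of level $j$ and type $A$,
$\Gamma\vdash U\ty{i}A$ in a floating slot $A$, and $\Gamma\vdash U\ty{i}R^D$ in
a recursive slot $R$.

\begin{proposition}[basic properties, extended]\label{basic-ext}
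Propositions \ref{red-prop} and \ref{basic} hold for the extended calculus, with
$D(T)$ as a sixth shape. Convertible terms of this shape differ only by
conversion of the terms that occur in corresponding positions. Moreover:
\begin{description}
\item[inversion] If $\Gamma\vdash\con_m\,\vc{U}\ty{i}D(T)$ then $\vc{U}$ is typed
along $C_m$ at level $i$, and $T\equiv\idx(C_m,\vc{U})$.
\item[subject reduction] If $\Gamma\vdash M\ty{k}A$ and $M\hd M'$ then
$\Gamma\vdash M'\ty{k}A$.
\end{description}
\end{proposition}

\paragraph{Interpretation}
The store is defined as before, from the extended typing rules. We define when a
constructor type is \emph{computable} by recursion on its structure:
\begin{itemize}
\item $\X(T)$ is computable;
\item $\pit{x}{j}{A}C$ is computable if $S_j(A)\neq\emptyset$ and $[N/x]C$ is
computable for all $N\in S_j(A)$;
\item $A\to C$ is computable if $A\in\CT$ and $C$ is computable;
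\item $R\Rightarrow C$ is computable if $R$ and $C$ are.
\end{itemize}
The definition of $\CT$ gains one clause, which is again positive:
\[
(4)\quad A\equiv D(T),\quad D=\mu(C_1,\ldots,C_n),\quad\mbox{and every }C_m\mbox{ is computable.}
\]
A \emph{family} $\mathcal{X}$ assigns a set of terms $\mathcal{X}(T)$ to each
term $T$, invariantly under $\equiv$. A sequence $\vc{U}$ \emph{fits} a
computable $C$ with respect to $\mathcal{X}$ if, from left to right, each of its
terms $U$ satisfies:
\[
\begin{array}{ll}
U\in S_j(A) &\mbox{in a fixed slot of level $j$ and type $A$},\\
U\in\sem{A} &\mbox{in a floating slot $A$},\\
U\,\vc{W}\in\mathcal{X}(\idx(R,\vc{W}))\mbox{ for all $\vc{W}$ that fit $R$} &\mbox{in a recursive slot $R$}.
\end{array}
\]
Fitting an arity does not involve $\mathcal{X}$, so the notion is monotone in
$\mathcal{X}$. The family $\mathcal{X}$ is \emph{$D$-closed} if
\begin{description}
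\item[(a)] each $\mathcal{X}(T)$ contains the neutral terms, and contains $M$
whenever $M\hd M'\in\mathcal{X}(T)$;
\item[(b)] $\con_m\,\vc{U}\in\mathcal{X}(\idx(C_m,\vc{U}))$ whenever $\vc{U}$
fits $C_m$ with respect to $\mathcal{X}$.
\end{description}
In case (4) we put $\sem{A}=\mathcal{D}(T)$, where $\mathcal{D}$ is the least
$D$-closed family. The floating slots involved have smaller rank than $A$, so
this is still a recursion on the rank.

\begin{theorem}[inductive families]\label{ind}
Theorem \ref{sound} and corollaries \ref{cor} and \ref{full} hold for the system
with inductive families. Moreover, in the absence of constants, if
$\vdash M\ty{k}D(T)$ then $M\hd^*\con_m\,\vc{U}$ for some $m$ and $\vc{U}$.
\end{theorem}
\Proofhint
For $(\mathit{rec})$, the terms on which the recursor is reducible form a
$D$-closed family. When $i<k$, the branches are dependent functions and need
their arguments to be in the store. Subject reduction and inversion show that a
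stored term decomposes into stored terms. \qed

\section{Conclusion}
We have shown that stratified type theory is strongly normalising and
consistent, with floating functions, displacement, and strictly positive
inductive families. The proof separates two uses of a domain. Forming a
dependent type needs only the set of arguments that can actually be passed, and
stratification lets us fix this set in advance as a saturated store. A floating
function needs the full interpretation of its domain, but its type can be formed
without it.

Some questions remain. We have treated recursors, and make no claim about the
pattern matching and recursion of the prototype of \cite{CW25} as implemented.
The store is a syntactic object, so the interpretation does not establish
consistency with axioms such as function extensionality or excluded middle.
Finally, proposition \ref{ack} is only a lower bound, and we do not know exactly
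which functions StraTT represents.

\appendix

\section{Proofs}\label{proofs}

\subsection{Proof of proposition \ref{red-prop} (reduction)}\label{proof-red}
We use the theorem that every orthogonal (left-linear and non-overlapping)
combinatory reduction system is confluent \cite{KOR93}. The $\beta$-rule forms
such a system.
\begin{description}
\item[shapes] A reduction step from a term of one of the five shapes takes place
inside one component, and preserves the shape and the level. By confluence,
convertible terms have a common reduct, and the claim follows.

\item[components] An infinite reduction of $M$ yields one of every term that
contains $M$, and one of $\sigma M$. An infinite reduction of a term of one of
the five shapes has infinitely many steps in one component.

\item[expansion] Suppose that $N$ and $E[[N/x]M]$ are in $\SN$. Then so are $M$
and the terms occurring in $E$. An infinite reduction of $E[(\lambda x.M)N]$
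must therefore eventually contract the head redex. This gives a term
$E'[[N'/x]M']$, where $E',M',N'$ are reducts of $E,M,N$. That term is a reduct
of $E[[N/x]M]$ and so lies in $\SN$, a contradiction. \qed
\end{description}

\subsection{Proof of proposition \ref{basic} (basic properties)}\label{proof-basic}
Each property is proved by induction on the height of the derivation. The one on
free variables is immediate.
\begin{description}
\item[floating] In the case $(\mathit{var})$, the variable has level at most $j$
in $\Gamma$, hence level at most $k$ in $\Gamma'$. In the other cases we apply
the same rule at level $k$. A side condition $i<j$ implies $i<k$. The premises
are obtained as follows.

A premise of level $i<j$ is kept at level $i$. The induction hypothesis applies
because $\Gamma'$ contains all the declarations of $\Gamma$ of level at most
$i$. A premise of level $j$ is raised to level $k$. If its context is
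$\Gamma,x\ty{i}B$ with $i<j$, we use $\Gamma',x\ty{i}B$. If its context is
$\Gamma,x\ty{j}B$, as in $({\to}i)$, we use $\Gamma',x\ty{k}B$.

\item[substitution] The case $(\mathit{var})$ follows from the hypothesis and
cumulativity. In the other cases all the premises have level at most $k$, so the
induction hypothesis applies to them. Under a binder $x\ty{j}B$ we use the
context $\Gamma',x\ty{j}\sigma B$ and the substitution $\sigma[x/x]$, which
satisfies the hypothesis by weakening and $(\mathit{var})$. For
$(\mathit{conv})$, substitution preserves $\equiv$. For $(\Pi e)$, we have
$\sigma([N/x]B)=[\sigma N/x]\sigma B$. \qed
\end{description}

\subsection{Proof of proposition \ref{ack} (Ackermann's function)}
We pair a numerical function with a type operator that says at which type its
input must be iterated. Such pairs are akin to the lenses of \cite{Hancock00}.
Every type displayed below is well formed at level $1$, so the additional
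premises of the original rules hold.

Let $\suc=\lambda m.\lambda f.\lambda x.f(m\,f\,x)$, which has type
$\It(A)\to\It(A)$ for every type $A$. With $K$ and $G$ as in (\ref{G-def}), and
for $p\ty{0}K\to\star\to\star$, define
\[
L(p)=\pit{c}{0}{K\to\star}\It(p\,G\,(c\,G))\to\It(c\,G),
\qquad\qquad p^+=\lambda g.\,g\,(p\,g).
\]
Then $p^+\ty{0}K\to\star\to\star$. Say that a term $h$ \emph{computes}
$f:\mathbb{N}\to\mathbb{N}$ if $h\,N\,\num{m}\equiv\num{f(m)}$ for all terms $N$
and all $m$. For $p_0=\lambda g.\lambda A.A$, the term $h_0=\lambda c.\suc$ has
type $L(p_0)$ at level $1$ and computes $a_0$.

\medskip\noindent{\em From $a_n$ to $a_{n+1}$.}
Assume $p$ as above, $h\ty{1}L(p)$, and $c\ty{0}K\to\star$. Put
\[
\begin{array}{lcl}
B&=&\pit{n}{0}{K}\It(n\,(p\,G)\,(c\,G)),\\
c'&=&\lambda g.\,n\,(p\,g)\,(c\,g),\\
\step&=&\lambda d.\lambda n.\;h\;c'\;(d\,(\suc\,n)).
\end{array}
\]
For $n\ty{0}K$ we have $c'\ty{0}K\to\star$ and $c'\,G\equiv n\,(p\,G)\,(c\,G)$.
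For $d\ty{1}B$, the term $d\,(\suc\,n)$ has type
\[
\It(\suc\,n\,(p\,G)\,(c\,G))\equiv\It(p\,G\,(c'\,G)),
\]
which is the domain of $h\,c'$. Hence $\step\ty{1}B\to B$. Also
$\lambda n.\num{1}\ty{1}B$. Since $p^+\,G\,(c\,G)\equiv B$ and
$\num{0}\,(p\,G)\,(c\,G)\equiv c\,G$, we obtain
\[
\nxt(p,h)=\lambda c.\lambda m.\;\step\;(m\;\step\;(\lambda n.\num{1}))\;\num{0}
\quad\ty{1}\quad L(p^+).
\]
If $h$ computes $f$ then $\step\,(\lambda n.\num{r})\equiv\lambda n.\num{f(r)}$
for all $r$. Therefore $\nxt(p,h)$ computes $m\mapsto f^{m+1}(1)$. Putting
$p_{n+1}=p_n^+$ and $h_{n+1}=\nxt(p_n,h_n)$, the term $h_n$ computes $a_n$.

\medskip\noindent{\em Iterating this step.}
Define
\[
\begin{array}{lcl}
J&=&\pit{p}{0}{K\to\star\to\star}L(p)\to\It(\star),\\
O&=&\pit{c}{0}{K\to\star}\It(c\,G),\\
s&=&\lambda u.\lambda p.\lambda h.\;u\;p^+\;\nxt(p,h),\\
o(m)&=&m\;(\lambda d.\lambda c.\,\suc\,(d\,c))\;(\lambda c.\num{0}),\\
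b(m)&=&\lambda p.\lambda h.\;h\;(\lambda g.\star)\;(o(m)\,(\lambda g.\,p\,g\,\star)),\\
\mathsf{ack}&=&\lambda n.\lambda m.\;n\;s\;b(m)\;p_0\;h_0 .
\end{array}
\]
Then $s\ty{1}J\to J$. For $m\ty{1}\It(O)$ we have $o(m)\ty{1}O$. Thus
$o(m)\,(\lambda g.p\,g\,\star)$ has type $\It(p\,G\,\star)$, which is the domain
of $h\,(\lambda g.\star)$, and $b(m)\ty{1}J$. So $\mathsf{ack}$ has the stated
type. Finally $o(\num{m})\equiv\lambda c.\num{m}$, and
\[
\mathsf{ack}\;\num{n}\;\num{m}\;\equiv\;b(\num{m})\;p_n\;h_n
\;\equiv\;h_n\;(\lambda g.\star)\;\num{m}\;\equiv\;\num{a_n(m)} .
\]
\qed

\subsection{Proof of proposition \ref{int-prop} (properties of the interpretation)}\label{proof-int}
\begin{description}
\item[Conversion] Every stage of the definition of $\CT$ is closed under
$\equiv$, so convertible types have the same rank. By proposition
\ref{red-prop}(shapes), $A$ is convertible to terms of only one shape, and for a
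function type the components are determined up to $\equiv$. The store $S_j(B)$
depends on $B$ only up to $\equiv$. Hence, whichever presentation of $A$ we
choose, the types to which the definition of $\sem{A}$ refers are in $\CT$, have
smaller rank, and are the same up to $\equiv$. We conclude by induction on the
rank.

\item[Candidates] We use induction on the rank.

The set $\CT\cap\SN$ contains the neutral terms by clause (1). If
$M\hd M'\in\CT\cap\SN$ then $M\in\CT$ because $M\equiv M'$, and $M\in\SN$ by
proposition \ref{red-prop}(expansion).

The set $\sem{\bot}=\sem{E[x]}$ is a candidate by its definition and proposition
\ref{red-prop}(expansion).

Let $A$ be a function type. Then $\emptyset\neq\dom(A)\subseteq\SN$, by the
induction hypothesis for an arrow, and by clause (3) and the definition of the
store for a $\Pi$-type. For $N\in\dom(A)$, the set $\sem{A\cdot N}$ is a
candidate by the induction hypothesis. If $M\in\sem{A}$ then $MN\in\SN$ for some
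$N$, so $M\in\SN$. If $M$ is neutral then so is $MN$ for every $N\in\dom(A)$, so
$M\in\sem{A}$. If $M\hd M'\in\sem{A}$ then $MN\hd M'N\in\sem{A\cdot N}$ for every
$N\in\dom(A)$, so $M\in\sem{A}$.

\item[Application] This is the definition of $\sem{A}$.

\item[Abstraction] If $N\in\dom(A)$ then $N\in\SN$, so
$(\lambda x.M)N\hd[N/x]M$. The latter term belongs to the candidate
$\sem{A\cdot N}$, hence so does the former. \qed
\end{description}

\subsection{Proof of theorem \ref{sound} (soundness)}\label{proof-sound}
Fix $k$ and assume the theorem for all levels $j<k$. We first establish two
facts for $j<k$.
\begin{description}
\item[read] {\em If $\Omega\vdash N\ty{j}A$ then $N\Vdash A$.}

The identity substitution is $j$-valid for $\Omega$. Indeed, for $j>0$ we have
$\Omega\vdash z\ty{0}\bot$, and for $j=0$ we have $z\Vdash\bot$ because $z$ is
neutral. We then apply the theorem at level $j$.

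\item[write] {\em If $\Gamma\vdash N\ty{j}A$ and $\sigma$ is $k$-valid for
$\Gamma$, then $\sigma N\in S_j(\sigma A)$.}

The declarations of $\Gamma$ of level at most $j$ have level below $k$. So
proposition \ref{basic}(substitution) gives
$\Omega\vdash\sigma N\ty{j}\sigma A$. By (read), $\sigma N$ belongs to a
candidate, and hence to $\SN$.
\end{description}
We now use induction on the height of derivations of level $k$. This secondary
induction hypothesis is applied only to premises of level $k$. Let $\sigma$ be
$k$-valid for $\Gamma$. Recall that $A\Vdash\star$ means $A\in\CT\cap\SN$.
\begin{itemize}
\item $(\mathit{var})$. Let $x\ty{j}A\in\Gamma$. If $j=k$ then
$\sigma x\Vdash\sigma A$ by validity. If $j<k$ then
$\Omega\vdash\sigma x\ty{j}\sigma A$ by validity, and (read) applies.

\item $(\star)$ and $(\bot)$. Both $\star$ and $\bot$ are in $\CT\cap\SN$.

\item $(\mathit{conv})$. We have $\sigma A\equiv\sigma B$, and we apply
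proposition \ref{int-prop}(conversion).

\item $(\bot e)$. By the induction hypothesis, $\sigma A\in\CT$ and
$\sigma M\hd^*N$ with $N$ neutral. Then $\absurd(\sigma M)\hd^*\absurd(N)$, and
the latter is neutral. So $\absurd(\sigma M)$ belongs to the candidate
$\sem{\sigma A}$.

\item $(\to)$. By the induction hypothesis, $\sigma A$ and $\sigma B$ are in
$\CT\cap\SN$. So is $\sigma A\to\sigma B$, by clause (2).

\item $({\to}i)$. By the induction hypothesis, $\sigma A\in\CT$. For
$N\in\sem{\sigma A}$, the substitution $\sigma[N/x]$ is $k$-valid for
$\Gamma,x\ty{k}A$. As $x$ does not occur in $B$, we get
$[N/x]\sigma M\Vdash\sigma B$. There is at least one such $N$, so
$\sigma B\in\CT$ and $\sigma A\to\sigma B\in\CT$. We conclude by proposition
\ref{int-prop}(abstraction).

\item $({\to}e)$. We use the induction hypothesis on both premises, and then
proposition \ref{int-prop}(application).

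\item $(\Pi)$. By (write), $\sigma A\in S_j(\star)$. Thus $\sigma A\in\SN$ and
$\bullet\in S_j(\sigma A)$. For $N\in S_j(\sigma A)$, the substitution
$\sigma[N/x]$ is $k$-valid for $\Gamma,x\ty{j}A$, and so
$[N/x]\sigma B\in\CT\cap\SN$. By clause (3), $\pit{x}{j}{\sigma A}\sigma B$ is in
$\CT$. Taking $N=\bullet$ shows that $\sigma B\in\SN$, so the $\Pi$-type is in
$\SN$ as well.

\item $(\Pi i)$. As in the previous case, $S_j(\sigma A)$ is not empty, and for
each of its elements $N$ we get $[N/x]\sigma M\Vdash[N/x]\sigma B$. In
particular $[N/x]\sigma B\in\CT$, so $\pit{x}{j}{\sigma A}\sigma B\in\CT$. We
conclude by proposition \ref{int-prop}(abstraction).

\item $(\Pi e)$. By the induction hypothesis,
$\sigma M\Vdash\pit{x}{j}{\sigma A}\sigma B$. By (write),
$\sigma N\in S_j(\sigma A)$. Hence $\sigma(MN)\Vdash[\sigma N/x]\sigma B$, and
this type is $\sigma([N/x]B)$. \qed
\end{itemize}

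\subsection{Proof of corollary \ref{cor} (normalisation and consistency)}
(1) Let $\Gamma=x_1\ty{k_1}A_1,\ldots,x_n\ty{k_n}A_n$, and let $\sigma$ send
every $x_q$ to $\bullet$. We claim that
$\Omega\vdash\bullet\ty{k_q}\sigma A_q$ for every $q$. If this holds below $q$,
then well-formedness and substitution give
$\Omega\vdash\sigma A_q\ty{k_q}\star$, and $(\bot e)$ proves the claim for $q$.
By substitution again, $\Omega\vdash\sigma M\ty{k}\sigma A$. The fact (read) now
holds at every level, so $\sigma M\in\SN$. Hence $M\in\SN$.

\medskip\noindent
(2) Suppose $\vdash M\ty{k}\bot$. The identity is $k$-valid for the empty
context, so $M\Vdash\bot$, that is, $M\hd^*E[x]$. But $M$ is closed by
proposition \ref{basic}(free variables), and reduction creates no free variable.

\medskip\noindent
(3) By (1) and confluence, it suffices to compare normal forms. \qed

\subsection{Proof of corollary \ref{full} (full StraTT)}\label{proof-full}
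First, in the system without constants, $\Gamma\vdash M\ty{k}A$ implies
$\Gamma^{+i}\vdash M^{+i}\ty{k+i}A^{+i}$, where $\Gamma^{+i}$ displaces both the
types and the levels of $\Gamma$. Indeed, displacement commutes with
substitution and reduction and preserves the order of levels, so it maps rule
instances to rule instances.

Define the \emph{unfolding} $|N|$ by recursion on the signature. For
$(c\ty{j}A:=M)\in\Delta$ put $|c^i|=|M|^{+i}$, and let $|\cdot|$ commute with the
other term formers. Unfolding commutes with displacement, and also with
substitution because the bodies of definitions are closed. A $\delta$-step leaves
the unfolding unchanged, and a $\beta$-step induces a $\beta$-step of the
unfolding.

We claim that $\Gamma\vdash N\ty{k}B$ over $\Delta$ implies
$|\Gamma|\vdash|N|\ty{k}|B|$ without constants. The proof is by induction on the
length of $\Delta$ and then on the derivation. The only case of interest is
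$(\mathit{const})$. There $\vdash|M|\ty{j}|A|$ by the outer induction, so
$\vdash|M|^{+i}\ty{j+i}|A|^{+i}$, and we apply weakening and cumulativity. As
$|\bot|=\bot$, consistency follows.

Give each $c^i$ a weight equal to one plus the sum of the weights of the
occurrences of constants in the body of $c$. A $\delta$-step decreases the total
weight of a term, so $\delta$-reduction terminates. An infinite reduction of a
typable term $N$ would thus have infinitely many $\beta$-steps. It would induce
an infinite reduction of $|N|$, contrary to corollary \ref{cor}(1). Finally, the
$\delta$-normal form of $N$ is $|N|$. Hence two terms are convertible exactly
when their unfoldings are, which gives decidability. \qed

\subsection{Proof of proposition \ref{basic-ext} (basic properties, extended)}
\begin{description}
\item[reduction] The rules $\beta$ and $\iota$ are left-linear and do not
overlap, so reduction is confluent. The arguments of \ref{proof-red} for shapes
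and components are unchanged. For expansion, suppose that $\vc{N}$ and
$E[N_m\vc{V}]$ are in $\SN$. Then so are $\vc{U}$ and the terms in $E$. An
infinite reduction of $E[\rec(\con_m\vc{U};\vc{N})]$ would eventually contract
the head redex, and so reach a reduct of $E[N_m\vc{V}]$, which is impossible.

\item[floating, substitution, free variables] In the new rules, no premise has a
level above that of the conclusion. Each variable added to the context has a
level below that of its premise. So the arguments of \ref{proof-basic} apply.
When the level of an instance of $(\mathit{rec})$ is raised, we keep $i$ if it
was below that level, and we raise $i$ with it otherwise. In both cases the
types in the rule are unchanged.

\item[inversion] The main branch of the derivation consists of an instance of
$(\mathit{con})$ for some $D'=\mu(C'_1,\ldots,C'_{n'})$, followed by instances of
$(\mathit{conv})$, $(\Pi e)$, and $({\to}e)$, all of level $i$. We use induction
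on $q$ and the property of shapes. The terms $U_1,\ldots,U_q$ have the types and
levels required by the first $q$ slots of $C'_m$, and the type of
$\con_m U_1\cdots U_q$ is convertible to what remains of $(C'_m)^{D'}$. The last
of these types is $D(T)$, which is not convertible to a function type. So all
the arguments of $C'_m$ have been supplied, and
$D'(\idx(C'_m,\vc{U}))\equiv D(T)$. Thus $D$ and $D'$ agree up to conversion of
the terms in them, and we conclude by $(\mathit{conv})$.

\item[subject reduction] We use induction on the derivation. The case
$(\mathit{conv})$ is immediate. If the evaluation context is not empty, we apply
the induction hypothesis to the premise that contains the redex. For
$(\mathit{rec})$ we then convert $Q(T,M')$ to $Q(T,M)$. It remains to treat a
redex at the root.

Let $(\lambda x.M)N$ be typed by $(\Pi e)$ or $({\to}e)$. The abstraction is
typed by an introduction rule followed by conversions. By the property of
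shapes, this is the matching introduction rule, with the same level for $x$ and
with convertible domain and codomain. We conclude by $(\mathit{conv})$ and
substitution.

Let $\rec(\con_m\vc{U};\vc{N})$ be typed by $(\mathit{rec})$. By inversion,
$\vc{U}$ is typed along $C_m$ at level $i$, and $T\equiv\idx(C_m,\vc{U})$. The
fixed arguments have levels below $i$, because $\Gamma\vdash^i_I D$. We apply
$N_m\ty{k}C_m\{\con_m\}$ to the terms of $\vc{V}$ in turn, by $(\Pi e)$ and
$({\to}e)$. This gives the type $Q(\idx(C_m,\vc{U}),\con_m\vc{U})$, as required,
provided that $\Gamma\vdash U^*\ty{k}R\{U\}$ for each term $U$ in a recursive
slot $R$.

To check this, note that $\Gamma\vdash^i_I R$, by substituting the preceding
fixed arguments. Let $\Gamma'$ extend $\Gamma$ with variables $\vc{y}$ for the
arguments of $R$, the fixed ones at their own levels and the floating ones at
level $i$. Put $T'=\idx(R,\vc{y})$. Then $\Gamma'\vdash T'\ty{i}I$ and
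$\Gamma'\vdash U\vc{y}\ty{i}D(T')$. The other premises of $(\mathit{rec})$ hold
in $\Gamma'$ by weakening, so
$\Gamma'\vdash\rec(U\vc{y};\vc{N})\ty{k}Q(T',U\vc{y})$. We abstract $\vc{y}$ by
$(\Pi i)$ and $({\to}i)$, whose first premises are provided by
$\Gamma\vdash^i_I R$ and weakening. \qed
\end{description}

\subsection{Proof of theorem \ref{ind} (inductive families)}
\paragraph{The interpretation}
We add the case of clause (4) to the induction in \ref{proof-int}. The least
$D$-closed family $\mathcal{D}$ exists by monotonicity, and it is unchanged if
the terms in $D$ are converted. To see that $\mathcal{D}(T)$ is a candidate, it
suffices to show that the constant family $\SN$ is $D$-closed. Condition (a) is
clear. For (b), some sequence fits every computable arity, because the relevant
stores and candidates are not empty. So a sequence $\vc{U}$ that fits $C_m$ with
respect to $\SN$ consists of terms in $\SN$, and $\con_m\vc{U}\in\SN$. Thus
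proposition \ref{int-prop} holds in the extended system.

Suppose that the constructor types of $D$ are computable. Then $D(T)\in\CT$ for
every $T$. For every computable $C$, induction on the structure of $C$ gives
$C^D\in\CT$ and
\begin{equation}\label{spine}
\sem{C^D}=\{U\mid U\,\vc{W}\in\mathcal{D}(\idx(C,\vc{W}))
\mbox{ for all $\vc{W}$ that fit $C$ with respect to }\mathcal{D}\}.
\end{equation}

\paragraph{Formation and introduction}
We add three cases to the induction in \ref{proof-sound}, where (read) and
(write) are proved as before. Let $\sigma$ be $k$-valid for $\Gamma$.

Suppose that $\Gamma\vdash^k_I C$ is among the premises. Then $\sigma C$ is
computable and the terms occurring in it are in $\SN$. This is shown by
induction on $C$, for all valid $\sigma$ at once. A final index $\sigma T$
realises $\sigma I$ and so is in $\SN$. A floating argument $\sigma A$ is in
$\CT\cap\SN$. A fixed argument is treated as in the case $(\Pi)$, using (write)
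and the element $\bullet$.

For $(\mu)$, it follows that $\sigma(D(T))\in\CT\cap\SN$. For $(\mathit{con})$,
condition (b) and equation (\ref{spine}) give $\con_m\Vdash\sigma(C_m^D)$.

\paragraph{Elimination}
Consider $(\mathit{rec})$. From now on we write $D,I,T,M,P,\vc{N}$ for their
images under $\sigma$. By the induction hypothesis, $P\Vdash\mathit{Mot}$ and
$N_m\Vdash C_m\{\con_m\}$. In particular $\vc{N}$ is in $\SN$. If $i=k$, the
induction hypothesis also gives $T\Vdash I$ and $M\Vdash D(T)$. If $i<k$, then
(write) gives $T\in S_i(I)$ and $M\in S_i(D(T))$, and (read) gives
$M\Vdash D(T)$. In both cases the constructor types of $D$ are computable,
$M\in\mathcal{D}(T)$, and $Q(T,M)\in\CT$.

Call a pair $(T',W)$ \emph{admissible} if $Q(T',W)\in\CT$ and, in case $i<k$,
also $\Omega\vdash W\ty{i}D(T')$. Define a family by
\[
\mathcal{Y}(T')=\{W\in\mathcal{D}(T')\mid\mbox{if $(T',W)$ is admissible then }
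\rec(W;\vc{N})\Vdash Q(T',W)\}.
\]
The pair $(T,M)$ is admissible. It therefore suffices to prove that
$\mathcal{Y}$ is $D$-closed, for then $M\in\mathcal{Y}(T)$.

\medskip\noindent{\em Condition (a).}
If $W$ is neutral then so is $\rec(W;\vc{N})$, and it belongs to every
candidate. Let $W\hd W'\in\mathcal{Y}(T')$, so that $W\in\mathcal{D}(T')$, and
suppose that $(T',W)$ is admissible. Then $Q(T',W')\equiv Q(T',W)$, and
$(T',W')$ is admissible by subject reduction. Since
$\rec(W;\vc{N})\hd\rec(W';\vc{N})$, we get $W\in\mathcal{Y}(T')$.

\medskip\noindent{\em Condition (b).}
Let $\vc{U}$ fit $C_m$ with respect to $\mathcal{Y}$. Put
$T'=\idx(C_m,\vc{U})$ and $W=\con_m\vc{U}$. As
$\mathcal{Y}\subseteq\mathcal{D}$, the sequence also fits with respect to
$\mathcal{D}$. So $W\in\mathcal{D}(T')$ and $\vc{U}$ is in $\SN$. Suppose that
$(T',W)$ is admissible. If $i<k$ then, by inversion, $\vc{U}$ is typed along
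$C_m$ at level $i$ in $\Omega$. Since $\rec(W;\vc{N})\hd N_m\vc{V}$, it is
enough to show that $N_m\vc{V}\Vdash Q(T',W)$. We start from
$N_m\Vdash C_m\{\con_m\}$ and use proposition \ref{int-prop}(application)
repeatedly. We must check that each term of $\vc{V}$ is in the domain of the
current function type.
\begin{itemize}
\item A term $U$ in a fixed slot is in the required store, because $\vc{U}$
fits.

\item Let $U$ be in a floating slot $A$. If $i=k$, the domain is $\sem{A}$, and
it contains $U$ because $\vc{U}$ fits. If $i<k$, the domain is $S_i(A)$, and it
contains $U$ because $U$ is typed and in $\SN$.

\item Let $U$ be in a recursive slot $R$. If $i=k$, the domain is $\sem{R^D}$,
and it contains $U$ by (\ref{spine}). If $i<k$, the domain is $S_i(R^D)$, and it
contains $U$ because $U$ is typed and in $\SN$.

\item After such a $U$ comes $U^*$. The current type is then an arrow in $\CT$
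with domain $R\{U\}$, so $R\{U\}\in\CT$, and we must show that
$U^*\Vdash R\{U\}$. Let the terms of $\vc{W}$ be taken from the successive
domains of $R\{U\}$, and put $T''=\idx(R,\vc{W})$. By repeated use of
proposition \ref{int-prop}(abstraction), it suffices to show that
\[
\rec(U\vc{W};\vc{N})\Vdash Q(T'',U\vc{W}).
\]
The type on the right is in $\CT$, because $R\{U\}$ is. The sequence $\vc{W}$
fits $R$. This is immediate if $i=k$, and if $i<k$ it follows from (read), which
gives $S_i(A)\subseteq\sem{A}$ for a floating slot $A$. Hence
$U\vc{W}\in\mathcal{Y}(T'')$. If $i<k$, we also have
$\Omega\vdash U\ty{i}R^D$, the terms of $\vc{W}$ are stored, and the fixed
arguments of $R$ have levels below $i$. So $\Omega\vdash U\vc{W}\ty{i}D(T'')$ by
$(\Pi e)$ and $({\to}e)$. Thus $(T'',U\vc{W})$ is admissible, and the definition
of $\mathcal{Y}$ gives the claim.
\end{itemize}
This proves theorem \ref{sound} for the extended system.

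\paragraph{Consequences}
Corollary \ref{cor} follows as before. So does corollary \ref{full}, with
displacement acting on the levels inside descriptions, and with $\iota$-steps
treated like $\beta$-steps in \ref{proof-full}. For the last assertion, consider
the constant family of the terms that head reduce either to a neutral term or to
a term $\con_m\vc{U}$. It is $D$-closed, so it contains $\mathcal{D}$. If
$\vdash M\ty{k}D(T)$ then $M\in\mathcal{D}(T)$ by soundness. As $M$ is closed,
it cannot reduce to a neutral term. \qed

\section{Summary of the original typing rules}\label{summary}
Table \ref{original} gives the rules of StraTT \cite{CW25} in our notation, over
a well-formed signature $\Delta$. The bracketed premises are those omitted in
sections \ref{typing} and \ref{definitions}, and $\vdash\Gamma$ means that
$\Gamma$ is well formed.

\begin{table}[ht]
{\footnotesize
\begin{gather*}
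\dfrac{[\vdash\Gamma]\quad x\ty{j}A\in\Gamma\quad j\leq k}{\Gamma\vdash x\ty{k}A}\qquad
\dfrac{[\vdash\Gamma]\quad(c\ty{j}A:=M)\in\Delta\quad i+j\leq k}{\Gamma\vdash c^i\ty{k}A^{+i}}\qquad
\dfrac{[\vdash\Gamma]}{\Gamma\vdash\star\ty{k}\star}\\[1ex]
\dfrac{[\vdash\Gamma]}{\Gamma\vdash\bot\ty{k}\star}\qquad
\dfrac{\Gamma\vdash A\ty{k}\star\quad\Gamma\vdash M\ty{k}\bot}{\Gamma\vdash\absurd(M)\ty{k}A}\qquad
\dfrac{\Gamma\vdash M\ty{k}A\quad[\Gamma\vdash B\ty{k}\star]\quad A\equiv B}{\Gamma\vdash M\ty{k}B}\\[1ex]
\dfrac{\Gamma\vdash A\ty{j}\star\quad\Gamma,x\ty{j}A\vdash B\ty{k}\star\quad j<k}{\Gamma\vdash\pit{x}{j}{A}B\ty{k}\star}\qquad
\dfrac{\Gamma\vdash A\ty{k}\star\quad\Gamma\vdash B\ty{k}\star}{\Gamma\vdash A\to B\ty{k}\star}\\[1ex]
\dfrac{\Gamma\vdash A\ty{j}\star\quad\Gamma,x\ty{j}A\vdash M\ty{k}B\quad j<k}{\Gamma\vdash\lambda x.M\ty{k}\pit{x}{j}{A}B}\qquad
\dfrac{\Gamma\vdash A\ty{k}\star\quad[\Gamma\vdash B\ty{k}\star]\quad\Gamma,x\ty{k}A\vdash M\ty{k}B}{\Gamma\vdash\lambda x.M\ty{k}A\to B}\\[1ex]
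\dfrac{\Gamma\vdash M\ty{k}\pit{x}{j}{A}B\quad\Gamma\vdash N\ty{j}A\quad j<k}{\Gamma\vdash MN\ty{k}[N/x]B}\qquad
\dfrac{\Gamma\vdash M\ty{k}A\to B\quad\Gamma\vdash N\ty{k}A}{\Gamma\vdash MN\ty{k}B}
\end{gather*}}
\caption{Stratified type theory}\label{original}
\end{table}

\end{document}
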